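\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\bs}{\backslash}\newcommand{\eps}{\varepsilon}
\newcommand{\cu}{\mathrm{cus}}\newcommand{\tX}{\widetilde X}
\newcommand{\cG}{\mathcal G}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\dist}{dist}

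\begin{document}
\title[A two-term Weyl law]{A two-term Weyl law for cusp forms on $\GL(n)$ over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a number field and $\Gamma\subset\GL(n,F)$ a torsion free congruence subgroup, with locally symmetric space of dimension $d$. We study the remainder in Weyl's law for the cusp forms of an arbitrary $K_\infty$-type. If $F$ has at least three archimedean places, the remainder is smaller than H\"ormander's bound $\lambda^{(d-1)/2}$ by a power of $\lambda$. If $F$ has at least six, its exact order is $\lambda^{d/2-1}$. If in addition $F$ is totally real and non-abelian, or has doubly transitive Galois group, we obtain a two-term asymptotic formula whose second term is given by the scalar curvature. Corresponding results hold for reductive groups with property (L) whose symmetric space has a Euclidean factor.
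\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over a number field $F$. Put $F_\infty=F\otimes_\Q\R$ and $G_\infty=G(F_\infty)\cap G(\A)^1$. Choose a maximal compact subgroup $K_\infty$ of $G_\infty$ and an invariant metric on $\tX=G_\infty/K_\infty$. Let $d$ be the dimension and $s$ the scalar curvature of $\tX$. We assume that $\tX$ is not flat, so that $s<0$. Let $\Gamma\subset G(F)$ be a torsion free congruence subgroup and $X=\Gamma\bs\tX$.

An irreducible representation $\nu$ of $K_\infty$ defines a Hermitian vector bundle $E_\nu\to X$ with a canonical connection $\nabla$. On the space $L^2_\cu(X,E_\nu)$ of cusp forms, the operator $\Delta=\nabla^*\nabla$ has discrete spectrum. Let $N_\cu(\lambda)$ be the number of its eigenvalues which are at most $\lambda$, counted with multiplicity. With $\mathbf\Gamma$ denoting the gamma function, put
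\begin{equation}\label{coeff}
a_0=\frac{\dim(\nu)\vol(X)}{(4\pi)^{d/2}\,\mathbf\Gamma(\frac d2+1)},\qquad
a_1=\frac s6\cdot\frac{\dim(\nu)\vol(X)}{(4\pi)^{d/2}\,\mathbf\Gamma(\frac d2)}.
\end{equation}
Weyl's law is the statement $N_\cu(\lambda)\sim a_0\lambda^{d/2}$. The subject of this paper is the true size of the difference.

For congruence subgroups of $\SL(2,\Z)$ the Weyl law goes back to Selberg \cite{Se}, and Sarnak \cite{Sa} conjectured it in general. The upper bound is due to Donnelly \cite{Do}. The law was proved for $\SL(3,\Z)$ by Miller \cite{Mi}, for $\SL(n)$ by M\"uller \cite{Mu1}, and for spherical forms on split adjoint groups by Lindenstrauss and Venkatesh \cite{LV}. M\"uller \cite{Mu2} then established it, without a remainder estimate, for all $K_\infty$-types and all reductive groups over number fields which have property (L). This is a condition, due to Finis and Lapid \cite[Definition 3.4]{FL1}, on the $L$-functions in the constant terms of Eisenstein series. It holds in particular for $\GL(n)$ and its inner forms \cite[Theorem 3.11]{FL1}.

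For a compact manifold the remainder is $O(\lambda^{(d-1)/2})$ \cite{Ho1}, and in non-positive curvature B\'erard \cite{Be} gains a factor $\log\lambda$. The known results for cusp forms in higher rank are weaker than these bounds. For spherical forms on $\SL(n)$ over $\Q$, Lapid and M\"uller \cite{LM} obtained $O(\lambda^{(d-1)/2}(\log\lambda)^{\max(n,3)})$. For simply connected Chevalley groups, Finis and Lapid \cite{FL2} obtained $O(\lambda^{d/2-\delta})$ with a small $\delta>0$. On the other hand, the heat expansion suggests a second term $a_1\lambda^{d/2-1}$, which lies far below all of these error terms.

The purpose of this paper is to reach that term. For $G=\GL(n)$ we use the standard metric, which comes from the form $\operatorname{Tr}_{F_\infty/\R}\tr(YY')$ on the Lie algebra. If $F$ has $k+1$ archimedean places, then $s=-n(d-k)$. Our main result is the following.

\begin{theo}\label{main}
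Let $n\ge2$ and let $F$ be a number field with $k+1$ archimedean places. Let $\Gamma\subset\GL(n,F)$ be a torsion free congruence subgroup and $\nu$ any $K_\infty$-type. As $\lambda\to\infty$, the following holds.
\begin{enumerate}
\item If $k\ge2$, then
\begin{equation}\label{law1}
N_\cu(\lambda)=a_0\lambda^{d/2}+O\big(\lambda^{d/2-k/(k+1)}\big).
\end{equation}
\item If $k\ge5$, then
\begin{equation}\label{law2}
N_\cu(\lambda)=a_0\lambda^{d/2}+O\big(\lambda^{d/2-1}\big),
\end{equation}
and $O$ cannot be replaced by $o$.
\item Let $k\ge5$. Suppose that $F$ is totally real and not abelian over $\Q$, or that the Galois group of its normal closure is doubly transitive on the embeddings of $F$. Then
\begin{equation}\label{law3}
N_\cu(\lambda)=a_0\lambda^{d/2}+a_1\lambda^{d/2-1}+o\big(\lambda^{d/2-1}\big).
\end{equation}
\end{enumerate}
\end{theo}

Note that (3) applies to every field with $k\ge5$ whose Galois group is the full symmetric group. Taking differences in \eqref{law3}, one gets a Weyl law for intervals of bounded length. In the frequency $\sqrt\lambda$, these intervals have length of order $\lambda^{-1/2}$.

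\begin{cor}
Under the hypotheses of {\rm(3)}, for every $h>0$,
\[
N_\cu(\lambda+h)-N_\cu(\lambda)\sim\tfrac d2\,a_0h\,\lambda^{d/2-1}.
\]
In particular, the multiplicity of a cuspidal eigenvalue $\lambda$ is $o(\lambda^{d/2-1})$, and the gaps between consecutive distinct cuspidal eigenvalues tend to zero.
\end{cor}

We deduce Theorem \ref{main} from a statement about general groups. Let $V$ be the Euclidean de Rham factor of $\tX$ and $k=\dim V$. The group $\Gamma$ acts on $V$ through a lattice $L$ of translations. A Euclidean lattice is called \emph{rational} if its Gram matrix is a real multiple of a rational matrix, and \emph{irrational} otherwise.

\begin{theo}\label{general}
Let $[F:\Q]\ge3$ and assume that $G$ has property {\rm(L)}. If $k\ge2$, then \eqref{law1} holds. If $k\ge5$, then \eqref{law2} holds, and $O$ cannot be replaced by $o$. If $k\ge5$ and $L$ is irrational, then \eqref{law3} holds.
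\end{theo}

The Euclidean factor is essential for the method. We obtain no improvement for semisimple groups, nor for $\GL(n)$ over fields with one or two archimedean places, and we do not remove hypothesis (L) for groups where it is unknown.

The proof has three parts. First we determine the counting function smoothed at scale one in the frequency, up to an error $O(\lambda^{(d-3)/2+\eps})$. For this, M\"uller's estimates for the spectral side of the trace formula \cite{Mu2} and the truncation theorem of Finis and Lapid \cite{FL3} are converted into a bound for the local density of the non-cuspidal spectrum. Since this density is positive, a bound obtained from the heat kernel can be used for the wave kernel.

Next we remove the smoothing. Twisting by characters divides the cuspidal spectrum into families of the form $\mu+|\eta+\xi|^2$, where $\xi$ runs over a lattice. We count in each family using the lattice point theorems of Landau and G\"otze \cite{Go}. The main terms add up to a Riesz mean, and a Tauberian argument recovers it from its smoothed version. The use of lattice points to improve the Weyl law is classical for flat tori, and was extended to products of spheres by Iosevich and Wyman \cite{IW}.

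Finally, for $\GL(n)$ the lattice $L$ is commensurable with the logarithmic unit lattice of $F$. Its irrationality is a statement about quadratic relations among logarithms of algebraic numbers. We derive it from Roy's version \cite{Ro1} of the rank theorem of Waldschmidt and Masser \cite{Wa}. The device of turning a non-linear relation into a matrix of small rank is due to Roy \cite{Ro2}. For transcendence results on unit lattices of rank two, see \cite{CH}.

\section{Preliminaries}\label{sec-prelim}

Outside Section \ref{sec-units} we assume that $m=[F:\Q]\ge3$, that $k\ge2$, and that $G$ has property (L). In reduction theory and in the trace formula, $G$ is regarded as a group over $\Q$ by restriction of scalars. Implied constants may depend on $\Gamma$, $\nu$, the metric, and parameters called $\eps$, $A$, $N$. We always assume $R\ge2$.

Let $\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition of the Lie algebra of $G_\infty$. We identify $V$ with the intersection of $\mathfrak p$ and the center. Then $G_\infty=\exp(V)\times G'$, where $G'$ contains $K_\infty$ and all unipotent elements, and $\tX=V\times G'/K_\infty$ is a Riemannian product. Let $p\colon G_\infty\to V$ be the projection. The image of $\Gamma$ in the torus $G/G_{\rm der}$ is an arithmetic subgroup. By the unit theorem for tori, $L=p(\Gamma)$ is therefore a lattice in $V$. Rationality of a lattice is preserved under scaling, duality and commensurability.

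Since $\tX$ is not flat, $d\ge4$. Suppose that $X$ is not compact, and let $P=MN_P$ be a proper $F$-parabolic subgroup. The center of $M$ contributes at least two flat directions besides $V$, and $\dim N_P(F_\infty)\ge3$. Hence $d\ge7$ in this case.

We use the following facts from reduction theory \cite{Bo}. Let $o$ be the base point of $\tX$, and let $X(Y)$ be the ball of radius $Y$ around its image in $X$. The space $X$ is covered by the images of the points $q\omega a\cdot o$. Here $q$ lies in a finite subset of $G(F)$, and $\omega$ in a compact set. The element $a$ lies in a maximal $\Q$-split torus and satisfies $a^\alpha\gg1$ for all positive roots $\alpha$. The elements $a^{-1}\omega a$ remain bounded. The volume element is bounded by a multiple of $\prod_{\alpha>0}a^{-m_\alpha\alpha}\,d\omega\,da$, where $m_\alpha$ is the multiplicity of $\alpha$. As the root spaces are vector spaces over $F$, we have $m_\alpha\ge m$. For large $\|\log a\|$, the distance in $X$ from $q\omega a\cdot o$ to the base point is comparable to $\|\log a\|$. In particular, for some $c>0$,
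\begin{equation}\label{voltail}
\vol(X\setminus X(Y))\ll e^{-cY}.
\end{equation}

Let $\{\phi_i\}$ be an orthonormal basis of $L^2_\cu(X,E_\nu)$ with $\Delta\phi_i=t_i^2\phi_i$, $t_i\ge0$. By \cite[Theorem 1.2]{Mu2},
\begin{equation}\label{upper}
N_\cu(\lambda)\ll1+\lambda^{d/2}.
\end{equation}
For a rapidly decreasing continuous function $h$ on $[0,\infty)$, let $K_h(x)$ be the trace of the kernel of $h(\sqrt\Delta)$ at $(x,x)$. Put
\[
K_h^\cu(x)=\sum_ih(t_i)|\phi_i(x)|^2,\qquad K_h^\perp=K_h-K_h^\cu .
\]
The function $K_h^\perp$ belongs to the restriction of $h(\sqrt\Delta)$ to the orthogonal complement of the cusp forms. Therefore
\begin{equation}\label{positive}
|h|\le h'\quad\Longrightarrow\quad|K_h^\perp|\le K_{h'}^\perp .
\end{equation}
We call a family $(h_R)_{R\ge2}$ \emph{admissible} if $|h_R(\tau)|\ll(1+\tau/R)^{-N}$ for every $N$.

\begin{lem}\label{tail}
There is $A_0>0$ such that, for every admissible family,
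\[
\int_{X\setminus X(A_0\log R)}\big(R^d+|K^\cu_{h_R}(x)|\big)\,dx\ll1 .
\]
\end{lem}

\begin{proof}
Convolution with an element of $C_c^\infty(G_\infty)$ maps $L^2_\cu(\Gamma\bs G_\infty)$ into $L^\infty$ \cite[Chapter I]{HC}. By the theorem of Dixmier and Malliavin \cite{DM}, every smooth vector of $L^2_\cu(\Gamma\bs G_\infty)$ is thus bounded. By the closed graph theorem, its sup norm is dominated by a fixed Sobolev norm. Hence $\|\phi_i\|^2_\infty\ll(1+t_i)^C$ for some $C$. By \eqref{upper} the integrand is $O(R^{d+C})$, and we conclude by \eqref{voltail}.
\end{proof}

\section{Short geodesic loops}

In this section we estimate the contribution of the elements $\gamma\ne1$ to a kernel on $X$. Let $n(x,r)$ be the number of $\gamma\in\Gamma\setminus\{1\}$ with $\dist(x,\gamma x)\le r$. This is a function on $X$.

\begin{lem}\label{loops}
There are $r_0,l>0$ such that
\[
\int_{X(Y)}n(x,r)\,dx\ll Y^lr^m,\qquad Y\ge1,\quad0<r\le r_0 .
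\]
\end{lem}

\begin{proof}
If $X$ is compact, we choose $r_0$ so that $n(x,r_0)=0$ for all $x$. Assume that $X$ is not compact.

Let $\Gamma'\subset\Gamma$ be a neat normal subgroup of finite index, with counting function $n'$, and let $j=2[\Gamma:\Gamma']$. Sorting elements into cosets gives $1+n(x,r)\le j(1+n'(x,2r))$. If $n(x,r)>0$, then taking a $j$-th power shows that $n'(x,jr)>0$. Hence $n(x,r)\le2j\,n'(x,jr)$, and we may assume that $\Gamma$ is neat.

Fix a faithful representation of $G$ over $\Q$, of dimension $b$ say. Choose an inner product for which $K_\infty$ acts by orthogonal and $\mathfrak p$ by symmetric matrices. Let $x=g\cdot o$ and $\dist(x,\gamma x)\le r$. The singular values of $u=g^{-1}\gamma g$ are $e^{s_i}$ with $s_i=O(r)$. The characteristic polynomial of $\gamma$ is integral, and its roots have modulus $e^{O(r)}$. For small $r_0$ they are roots of unity by Kronecker's theorem, so $\gamma$ is unipotent. Then $\sum s_i=0$ and $\tr u=b$, which gives
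\[
\|u-1\|_{HS}^2=\sum e^{2s_i}-b\ll r^2 .
\]

Write $g=q\omega a$ as in Section \ref{sec-prelim}, and put $Z=\Ad(q)^{-1}\log\gamma$. Then $\|\Ad(a)^{-1}Z\|\ll r$. The element $Z$ has bounded denominators, so it lies in a fixed direct sum of lattices in the weight spaces. Its components satisfy $\|Z_\alpha\|\ll ra^\alpha$. For small $r_0$ this forces $Z_\alpha=0$ unless $\alpha>0$. It follows that
\[
n(x,r)\prod_{\alpha>0}a^{-m_\alpha\alpha}\ll\prod_{\alpha>0}(a^{-\alpha}+r)^{m_\alpha}.
\]
Moreover, $n(x,r)=0$ unless $a^{-\beta}\ll r$ for some $\beta>0$. In that case the right hand side is $O(r^{m_\beta})=O(r^m)$. Integration over $\|\log a\|\ll Y$ proves the lemma.
\end{proof}

\begin{lem}\label{offdiag}
Let $\kappa_R(r)\ge0$ satisfy $\kappa_R(r)\ll R^de^{-R^2r^2/4}$ for $r>r_0$. If $X$ is not compact, assume also that $\kappa_R(r)\ll R^d(1+Rr)^{-3}$ for $r\le r_0$. Then, for all $A,\eps>0$,
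\[
\int_{X(A\log R)}\sum_{\gamma\ne1}\kappa_R(\dist(x,\gamma x))\,dx\ll R^{d-3+\eps}.
\]
\end{lem}

\begin{proof}
Split the terms with $\dist(x,\gamma x)\le r_0$ into those with distance at most $1/R$ and $O(\log R)$ dyadic ranges. Since $m\ge3$, Lemma \ref{loops} bounds each part by $O(R^{d-3}(\log R)^l)$. For $x\in X(Y)$ and all $r$, a comparison of volumes gives $n(x,r)\ll e^{C(r+Y)}$. Hence the remaining terms contribute $O(e^{-cR^2})$.
\end{proof}

\section{The non-cuspidal spectrum}

The next proposition is the point at which the trace formula enters.

\begin{prop}\label{noncusp}
For every admissible family and all $A,\eps>0$,
\[
\int_{X(A\log R)}|K^\perp_{h_R}(x)|\,dx\ll R^{d-3+\eps}.
\]
\end{prop}

\begin{proof}
Let $g_R(\tau)=e^{-\tau^2/R^2}$. Then $|h_R|\ll\sum_{i\ge0}2^{-id}g_{2^iR}$, and $X(A\log R)\subset X(A\log(2^iR))$. By positivity it suffices to treat $h_R=g_R$. Put $t=R^{-2}$.

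Choose a small neat open compact subgroup $K_f\subset G(\A_f)$ with $\Gamma'=G(F)\cap K_f\subset\Gamma$. Pull-back to $\Gamma'\bs\tX$ is a multiple of an isometry and commutes with $\Delta$. Both this map and its adjoint preserve cusp forms. Hence $K^\perp_{g_R}$ is at most $[\Gamma:\Gamma']$ times the corresponding function for $\Gamma'$. Now $\Gamma'\bs\tX$ is one of the finitely many components of
\[
\mathbf X=G(F)\bs G(\A)^1/K_\infty K_f .
\]
So it is enough to prove the estimate on $\mathbf X$. The preceding lemmas apply to each component. We write $\mathbf X(Y)$ for the union of the balls of radius $Y$.

Let $H_t$ be the heat kernel of $\nabla^*\nabla$ on $\tX$, viewed as a matrix valued function on $G_\infty$. Put $f_t=\tr H_t\otimes\vol(K_f)^{-1}\mathbf 1_{K_f}$, and let $J(f_t)$ be the common value of the two sides of Arthur's trace formula. We use two known results.

(a) Let $X_M$ be the symmetric space of a Levi subgroup $M$, and $A_M$ its split component. For $M\ne G$, M\"uller \cite[Proposition 8.4]{Mu2} proved that the contribution of $M$ to the spectral side is $O(R^{\dim X_M+\dim A_M/A_G+\eps})$. He also proved \cite[Section 7]{Mu2} that the number of residual eigenvalues up to $R^2$ is $O(R^{d'+\eps})$, where $d'=\max_{M\ne G}\dim X_M$. For a proper parabolic subgroup $P=MN_P$ we have
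\[
\dim X_M+\dim A_M/A_G=d-\dim N_P(F_\infty)\le d-3 .
\]
Therefore
\begin{equation}\label{spec}
J(f_t)=\int_{\mathbf X}K^\cu_{g_R}(x)\,dx+O(R^{d-3+\eps}).
\end{equation}

(b) Let $T$ be Arthur's truncation parameter, and let $\delta(T)$ be the minimum of $\alpha(T)$ over the simple roots. Let $\Omega_T\subset\mathbf X$ be the image of the Siegel set truncated at $T$. By \cite[Theorem 7.1]{FL3} there is a polynomial $J^T(f_t)$ in $T$, of bounded degree, whose value at a fixed point $T_0$ is $J(f_t)$, and such that
\begin{equation}\label{trunc}
\Big|\int_{\Omega_T}K_{g_R}(x)\,dx-J^T(f_t)\Big|\le\|f_t\|_*(1+\|T\|)^{C}e^{-\delta(T)}
\end{equation}
whenever $\delta(T)$ exceeds a fixed constant. Here $\|f\|_*$ is a finite sum of $L^1$-norms of invariant derivatives of $f$.

We have $\|f_t\|_*\ll R^{C'}$ for some $C'$. Indeed, up to a factor $e^{ct}$, the function $H_t$ is obtained from the heat kernel of the group $G_\infty$ by averaging against $\nu$ \cite[Section 2]{BM}, and the derivatives of that kernel satisfy Gaussian bounds \cite[Chapter III]{Rb}.

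Fix a closed ball $\mathcal D$ in the space of truncation parameters on which $\delta\ge1$. Let $y=A'\log R$, where $A'$ is a large constant, and let $T\in y\mathcal D$. By reduction theory, $\mathbf X(cy)\subset\Omega_T\subset\mathbf X(Cy)$. We choose $A'$ so large that $cA'\ge\max(A,A_0)$ and that the right hand side of \eqref{trunc} is $O(1)$.

By Kato's inequality and the comparison theorem for non-positive curvature, the heat kernel at distance $r$ has norm at most $(4\pi t)^{-d/2}e^{-r^2/4t}$. We write $K_{g_R}$ as a sum over the discrete group and apply Lemmas \ref{tail} and \ref{offdiag}. This gives, uniformly for $T\in y\mathcal D$,
\begin{equation}\label{geom}
\int_{\Omega_T}K_{g_R}(x)\,dx=\vol(\mathbf X)\tr H_t(1)+O(R^{d-3+\eps}).
\end{equation}
By \eqref{trunc}, the polynomial $T\mapsto J^{yT}(f_t)-\vol(\mathbf X)\tr H_t(1)$ is $O(R^{d-3+\eps})$ on $\mathcal D$. Its degree is bounded, so the same estimate holds on every fixed compact set, and in particular at $T_0/y$. Thus we may replace the main term of \eqref{geom} by $J(f_t)$. Together with \eqref{spec} we obtain
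\[
\int_{\Omega_T}K^\perp_{g_R}(x)\,dx=\int_{\mathbf X\setminus\Omega_T}K^\cu_{g_R}(x)\,dx+O(R^{d-3+\eps}).
\]
The integral on the right is $O(1)$ by Lemma \ref{tail}. Since $K^\perp_{g_R}\ge0$ and $\Omega_T\supset\mathbf X(A\log R)$, the proposition follows.
\end{proof}

\section{The smoothed counting function}

Fix a real even Schwartz function $\rho$ whose Fourier transform $\hat\rho$ is supported in $(-r_0,r_0)$ and equals $1$ near $0$. Thus $\int\rho=1$, and all higher moments of $\rho$ vanish. For $u\in\R$ put $\cN(u)=\sgn(u)N_\cu(u^2)$.

\begin{prop}\label{smooth}
For every $\eps>0$,
\[
(\cN*\rho)(R)=a_0R^d+a_1R^{d-2}+O(R^{d-3+\eps}).
\]
\end{prop}

\begin{proof}
The functions $h_R=\mathbf 1_{[-R,R]}*\rho$ form an admissible family, and
\[
(\cN*\rho)(R)=\sum_ih_R(t_i)=\int_XK^\cu_{h_R}(x)\,dx .
\]
By Lemma \ref{tail} and Proposition \ref{noncusp},
\begin{equation}\label{reduce}
(\cN*\rho)(R)=\int_{X(A_0\log R)}K_{h_R}(x)\,dx+O(R^{d-3+\eps}).
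\end{equation}

Let $k_R(x,y)$ be the kernel of $h_R(\sqrt{\nabla^*\nabla})$ on $\tX$, and let $r=\dist(x,y)$. By finite propagation speed, $k_R(x,y)=0$ for $r>r_0$. For $r\le r_0$ we use the Hadamard parametrix for the wave equation (\cite[Section 17.4]{Ho2}; for vector bundles see \cite[Chapter 2]{BGP}). If enough terms are taken, its error at time $u$ is uniformly $O(|u|)$ for $|u|\le r_0$. Since $|\hat h_R(u)|\le2|\hat\rho(u)|/|u|$, we get
\begin{equation}\label{hadamard}
k_R(x,y)=\sum_{j=0}^{j_0}\frac{U_j(x,y)}{(2\pi)^d}\int_{\R^d}e^{ir\xi_1}(D^jh_R)(|\xi|)\,d\xi+O(1),\qquad D=-\frac1{2\tau}\frac d{d\tau}.
\end{equation}
The $U_j$ are the coefficients of the heat expansion. They are bounded for $r\le r_0$, and $U_0(x,x)=1$, $U_1(x,x)=s/6$.

From $h_R'(\tau)=\rho(\tau+R)-\rho(\tau-R)$ we obtain
\[
|D^jh_R(\tau)|\ll R^{-j}(1+|\tau-R|)^{-N},\qquad j\ge1,\quad\tau\ge0 .
\]
So for $x=y$ the terms with $j\ge2$ are $O(R^{d-3})$. Let $\omega_d$ be the volume of the unit ball in $\R^d$. By the vanishing of the moments of $\rho$, the integrals for $j=0$ and $j=1$ are $\omega_dR^d+O(1)$ and $\frac d2\omega_dR^{d-2}+O(1)$. Hence
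\begin{equation}\label{diag}
\vol(X)\tr k_R(x,x)=a_0R^d+a_1R^{d-2}+O(R^{d-3}).
\end{equation}

If $X$ is not compact, then $d\ge7$, so the Fourier transform of the unit sphere is $O((1+|\xi|)^{-3})$. In polar coordinates \eqref{hadamard} then gives $\|k_R(x,y)\|\ll R^d(1+Rr)^{-3}$. Thus Lemma \ref{offdiag} bounds the contribution of the elements $\gamma\ne1$ to \eqref{reduce}. The contribution of $\gamma=1$ is given by \eqref{diag} and Lemma \ref{tail}.
\end{proof}

\section{Twists and lattice points}

Let $\Lambda=\{\xi\in V:\langle\xi,L\rangle\subset2\pi\Z\}$. This lattice is rational if and only if $L$ is.

\begin{lem}\label{twist}
There are numbers $\mu_j\ge0$ and vectors $\eta_j\in V$ such that the eigenvalues of $\Delta$ on $L^2_\cu(X,E_\nu)$, with multiplicity, are
\[
\mu_j+|\eta_j+\xi|^2,\qquad j\ge1,\quad\xi\in\Lambda .
\]
Moreover, $\#\{j:\mu_j\le x\}\ll x^{(d-k)/2}$ for $x\ge1$.
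\end{lem}

\begin{proof}
We regard sections of $E_\nu$ as $K_\infty$-equivariant functions on $\Gamma\bs G_\infty$. The central subgroup $\exp(V)$ acts unitarily on the cusp forms and commutes with $\Delta$. The eigenspaces of $\Delta$ have finite dimension. Hence $L^2_\cu(X,E_\nu)$ is the Hilbert sum of subspaces $\cH_\eta$, $\eta\in V$, on which $\exp(v)$ acts by $e^{i\langle\eta,v\rangle}$. On $\cH_\eta$ we have $\Delta=\Delta'+|\eta|^2$, where $\Delta'\ge0$ is the Bochner Laplacian along $G'/K_\infty$.

For $\xi\in\Lambda$, the character $g\mapsto e^{i\langle\xi,p(g)\rangle}$ is trivial on $\Gamma$ and on $G'$. Multiplication by it therefore preserves cuspidality, commutes with $\Delta'$, and maps $\cH_\eta$ isometrically onto $\cH_{\eta+\xi}$. Choose representatives $\eta$ modulo $\Lambda$, and list the eigenvalues of $\Delta'$ on the corresponding spaces $\cH_\eta$. This proves the first claim.

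For large $x$, every $j$ with $\mu_j\le x$ accounts for $\gg x^{k/2}$ eigenvalues below $2x$. So the second claim follows from \eqref{upper}.
\end{proof}

Let $n_\eta(y)=\#\{\xi\in\Lambda:|\xi+\eta|^2\le y\}$ and $v_\Lambda=\omega_k/\vol(V/\Lambda)$. Put
\[
e(x)=\sup_{\eta\in V}\ \sup_{0\le y\le x}\big|n_\eta(y)-v_\Lambda y^{k/2}\big|.
\]

\begin{theo}[Landau, G\"otze]\label{lattice}
As $x\to\infty$, we have $e(x)\ll x^{k/2-k/(k+1)}$. If $k\ge5$, then $e(x)\ll x^{k/2-1}$. If $k\ge5$ and $\Lambda$ is irrational, then $e(x)=o(x^{k/2-1})$.
\end{theo}

The first estimate is classical \cite{La}, \cite{Hl}. It comes from Poisson summation, in which $\eta$ appears only through phases. The other two are due to G\"otze \cite{Go}, and for $k\ge9$ to Bentkus and G\"otze \cite{BG}. Uniformity in $\eta$ is essential for us, so we recall G\"otze's argument.

\begin{proof}[Proof of the last two estimates]
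Let $x=R^2$ and $z=R^{-2}-i\tau$, and put
\[
\theta(\tau)=\sum_{\xi\in\Lambda}e^{-\pi z|\xi+\eta|^2},\qquad\theta_0(\tau)=\theta(0)(R^2z)^{-k/2}.
\]
The first function is the Fourier transform of $e^{-\pi y/R^2}dn_\eta(y)$. Up to a factor $1+O(e^{-cR^2})$, the second is that of $e^{-\pi y/R^2}d(v_\Lambda y^{k/2})$, whose density is $O(R^{k-2})$. Esseen's inequality \cite[XVI.3]{Fe} and partial summation give, uniformly for $B\ge1$,
\[
e(R^2)\ll1+\frac{R^{k-2}}B+\sup_\eta\int_0^B|\theta(\tau)-\theta_0(\tau)|\,\frac{d\tau}\tau .
\]
By Poisson summation, $\theta-\theta_0$ is $O(\tau e^{-cR^2})$ for $\tau\le R^{-2}$ and $O(\tau^{-k/2}e^{-c/(R\tau)^2})$ for $R^{-2}\le\tau\le R^{-1}$. These ranges contribute $O(R^{k/2})$, and so does $\theta_0$ on $\tau\ge R^{-1}$. It remains to estimate the integral of $|\theta|$ over $\tau\ge R^{-1}$.

Let $\Lambda^\vee$ be the dual lattice and
\[
\Lambda_\tau=\{(\xi/R,\,R(\ell-\tau\xi)):\xi\in\Lambda,\ \ell\in\Lambda^\vee\}\subset V\oplus V .
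\]
Squaring and applying Poisson summation gives $|\theta(\tau)|^2\ll R^k\sum_{u\in\Lambda_\tau}e^{-\pi|u|^2/2}$, independently of $\eta$. The lattice $\Lambda_\tau$ is self-dual for the standard symplectic form, so its successive minima satisfy $\sigma_i\sigma_{2k+1-i}\asymp1$. Therefore
\begin{equation}\label{minima}
|\theta(\tau)|\ll R^{k/2}(\sigma_1\cdots\sigma_k)^{-1/2}\le(R/\sigma_1)^{k/2}.
\end{equation}

Let $U\ge1/R$ and $\tau\in[U,2U]$, and suppose that $\sigma_1\le\delta$, with $\delta$ below a small constant. Then there are $\xi,\ell\ne0$ with $|\xi|\le\delta R$ and $|\ell-\tau\xi|\le\delta/R$. In particular, $|\xi|\gg\max(1,1/U)$. Sort these $\tau$ according to the dyadic size $Q$ of $|\xi|$ and according to which of finitely many narrow cones contains $\xi$. For $\tau,\tau'$ in one class we have $\langle\xi,\xi'\rangle\asymp Q^2$, and
\[
\langle\xi',\ell\rangle-\langle\xi,\ell'\rangle=(\tau-\tau')\langle\xi,\xi'\rangle+O(\delta Q/R)
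\]
is an integer. Hence either $|\tau-\tau'|\ll\delta/(QR)$ or $|\tau-\tau'|\gg Q^{-2}$. The class thus has measure $O(UQ\delta/R)$. Summing over $Q$, we see that $\sigma_1\le\delta$ on a subset of $[U,2U]$ of measure $O(\delta^2U)$. This subset is empty unless $\delta^{-1}\ll R\min(U,1)$. Consequently, for $b>2$,
\begin{equation}\label{moment}
\int_U^{2U}\sigma_1^{-b}\,\frac{d\tau}\tau\ll_b\big(R\min(U,1)\big)^{b-2}.
\end{equation}
Taking $b=k/2$ gives $\int_U^{2U}|\theta|\,d\tau/\tau\ll R^{k-2}\min(U,1)^{k/2-2}$. Summation over dyadic $U\le B=1$ proves $e(R^2)\ll R^{k-2}$.

Now let $\Lambda$ be irrational and fix $U$. We claim that $\theta=o(R^k)$ on $[U,2U]$, uniformly in $\eta$. Otherwise \eqref{minima} and $\sigma_1\gg1/R$ would give $\sigma_k\ll1/R$ along a sequence. In the limit we would find $\tau_0>0$ and $k$ independent vectors $\xi\in\Lambda$ with $\tau_0\xi\in\Lambda^\vee$, so $\Lambda$ would be rational. Combining the claim with \eqref{minima} and \eqref{moment} for some $b\in(2,k/2)$, we get $\int_U^{2U}|\theta|\,d\tau/\tau=o(R^{k-2})$. Summing over dyadic $U$, with the previous bound as a majorant, we obtain $\limsup R^{2-k}e(R^2)\ll1/B$ for every $B$.
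\end{proof}

\section{Irrationality of the unit lattice}\label{sec-units}

The unit lattice of a number field $F$ is $\mathcal O_F^\times$ modulo torsion, with the quadratic form $\sum_{\sigma\colon F\to\C}(\log|\sigma u|)^2$. In this section we prove the following.

\begin{prop}\label{irrational}
The unit lattice of $F$ is irrational if $F$ is totally real and not abelian over $\Q$. It is also irrational if its rank is at least two and the Galois group is doubly transitive on the embeddings of $F$.
\end{prop}

Let $\widetilde{\mathcal L}\subset\C$ be the $\Qb$-span of $1$ and the logarithms of non-zero algebraic numbers. We need two results from transcendence theory. The first is Baker's theorem \cite[Chapter 2]{Ba}: logarithms of algebraic numbers which are linearly independent over $\Q$ are linearly independent over $\Qb$. The second is Roy's lower bound for the rank \cite[Section 4]{Ro1}, which we state in terms of subspaces.

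\begin{theo}[Roy]\label{roy}
Let $\cS,\cT$ be $\Qb$-vector spaces of dimensions $b,a\ge1$. Let $\Phi\colon\cS_\C\to\cT_\C$ be a linear map whose matrix has entries in $\widetilde{\mathcal L}$. If $\operatorname{rank}\Phi<ab/(a+b)$, then there are $\Qb$-subspaces $\cS'\subset\cS$ and $\cT'\subset\cT$ such that $\Phi(\cS')\subset\cT'_\C$ and
\[
\frac{\dim\cS'}b-\frac{\dim\cT'}a>0 .
\]
\end{theo}

\begin{lem}\label{matrix}
Let $e\ge2$ and $\kappa\in\C^\times$.
\begin{enumerate}
\item There are no $A,A'\in M_e(\widetilde{\mathcal L})$ with ${}^t\!AA'=\kappa I$ whose $2e^2$ entries are linearly independent over $\Qb$.
\item Let $J$ be the identity matrix or, for even $e\ge4$, the standard symplectic matrix. There is no $A\in M_e(\widetilde{\mathcal L})$ with ${}^t\!AJA=\kappa J$ whose entries are linearly independent over $\Qb$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume the contrary. In case (1) let $\cH=\GL_e$, $\mathfrak s=\mathfrak{sl}_e$ and $\cT=M_e\oplus M_e$. In case (2) let $\cH$ be the isometry group of $J$, let $\mathfrak s$ be the space of traceless $P$ with $JP$ skew-symmetric, and let $\cT=M_e$. All of these are taken over $\Qb$. Put $\cS=\mathfrak s\oplus\mathfrak s$. In both cases $0<\dim\cS<\dim\cT$.

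To an element $\beta=(B,B')$, respectively $\beta=B$, of $\cT_\C$ we attach the map
\[
\Phi_\beta(P,Q)=(BP-QB,\ B'\,{}^t\!P-{}^tQB'),\quad\text{respectively}\quad\Phi_\beta(P,Q)=BP-QB .
\]
Let $\alpha=(A,A')$, respectively $\alpha=A$. By the assumed relation, $APA^{-1}\in\mathfrak s$ and $\Phi_\alpha(P,APA^{-1})=0$ for all $P\in\mathfrak s$, after extension of scalars to $\C$. So the rank of $\Phi_\alpha$ is at most $\frac12\dim\cS$, and Theorem \ref{roy} provides a pair $(\cS',\cT')$.

Let $w\in\cS'$, and let $\ell$ be a $\Qb$-linear form vanishing on $\cT'$. Then $\beta\mapsto\ell(\Phi_\beta w)$ is a $\Qb$-linear form which vanishes at $\alpha$, so it is zero. Hence
\begin{equation}\label{pair}
\Phi_\beta(\cS')\subset\cT'\quad\text{for all }\beta\in\cT .
\end{equation}
The pairs satisfying \eqref{pair} are closed under sums and intersections. The quantity $\dim\cS'/\dim\cS-\dim\cT'/\dim\cT$ has the same total on two pairs as on their sum and intersection. Among the pairs on which it is maximal there is therefore a largest one, which we again call $(\cS',\cT')$. The maximum is positive, so $\cS'\ne0$ and $\cT'\ne\cT$.

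The map $(\beta,w)\mapsto\Phi_\beta w$ is equivariant for the action of $(g,h)\in\cH\times\cH$ given by
\[
P\mapsto gPg^{-1},\quad Q\mapsto hQh^{-1},\quad B\mapsto hBg^{-1},\quad B'\mapsto{}^th^{-1}B'\,{}^tg .
\]
By uniqueness, $\cT'$ is stable under this action. If $BP=QB$ for all $B$, then $P=Q$ is scalar, and hence zero. So \eqref{pair} and $\cS'\ne0$ imply that $\cT'$ meets each summand $M_e$ of $\cT$ non-trivially. These summands are irreducible under $\cH\times\cH$. Thus $\cT'=\cT$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{irrational}]
Let $E\subset\C$ be the normal closure of $F$. Put $\cG=\operatorname{Gal}(E/\Q)$ and $H=\operatorname{Gal}(E/F)$, and let $c\in\cG$ be complex conjugation. Let $U=\mathcal O_E^\times\otimes\Qb$, and let $W$ be the space of functions $\langle c\rangle\bs\cG\to\Qb$ with sum zero. By Dirichlet's theorem, $(Au)(g)=\log|gu|$ defines a $\cG$-isomorphism $A\colon U_\C\to W_\C$. Let $S(w,w')=\sum_gw(g)w'(g)$. On $U^H=\mathcal O_F^\times\otimes\Qb$, the form $S(A\cdot,A\cdot)$ is $|H|$ times the form of the unit lattice.

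By Frobenius reciprocity, every $\Qb$-linear form on $\Hom_\cG(U,W)$ is given by $B\mapsto(Bu)(1)$ for some $u\in U^c$. The space $U^c$ has a basis of multiplicatively independent positive real units. By Baker's theorem, $(Au)(1)\ne0$ for $0\ne u\in U^c$. Thus the coordinates of $A$ in a basis of $\Hom_\cG(U,W)$ lie in $\widetilde{\mathcal L}$ and are linearly independent over $\Qb$.

Suppose that the unit lattice is rational. Then there is $\kappa>0$ such that $\kappa^{-1}S(A\cdot,A\cdot)$ takes algebraic values on $U^H$. Let $\pi\ne1$ be an irreducible representation of $\cG$ over $\Qb$ with $\pi^H\ne0$. Its multiplicity in $U$ and $W$ is $e=\dim\pi^c$. On the isotypic component we have $A=1\otimes A_\pi$ with an $e\times e$ matrix $A_\pi$. Choose $x\in\pi^H$ and $x'\in(\pi^\vee)^H$ with $\langle x,x'\rangle=1$, and evaluate $S(A\cdot,A\cdot)$ on vectors $x\otimes u$ and $x'\otimes u'$. We get
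\[
{}^t\!A_\pi S_\pi A_{\pi^\vee}=\kappa R_\pi
\]
with invertible algebraic matrices $S_\pi$ and $R_\pi$. If $\pi$ is not self-dual, a change of bases leads to case (1) of Lemma \ref{matrix}. If $\pi$ is self-dual, we identify $\pi^\vee$ with $\pi$. Then $S_\pi$ and $R_\pi$ are both symmetric or both alternating, according as $\pi$ is orthogonal or symplectic, and a change of bases leads to case (2). We conclude:
\begin{equation}\label{constraint}
\text{if $\pi\ne1$ and $\pi^H\ne0$, then $e\le1$, or $\pi$ is symplectic and $e=2$.}
\end{equation}

In the doubly transitive case, the complement of the trivial representation in $\Qb[\cG/H]$ is irreducible and orthogonal, and $e$ is the unit rank. This contradicts \eqref{constraint}.

Now let $F$ be totally real and non-abelian. Then $c=1$, and the faithful representation $\Qb[\cG/H]$ has a constituent $\pi$ with $\dim\pi\ge2$. By \eqref{constraint}, $\dim\pi=2$ and $\pi(\cG)\subset\SL_2$. An element of finite order in $\SL_2$ with a non-zero fixed vector is trivial, so $H$ acts trivially on $\pi$. Hence \eqref{constraint} applies to the constituents of the three-dimensional orthogonal representation $\operatorname{Sym}^2\pi$, and shows that they are characters. The projective image of $\pi$ is then the Klein four-group. So $F$ contains two different real quadratic fields, with fundamental units $\epsilon_1$ and $\epsilon_2$. The ratio of their squared lengths in the unit lattice is $(\log\epsilon_1/\log\epsilon_2)^2$, which is transcendental by Baker's theorem. This is again a contradiction.
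\end{proof}

\section{Proof of the main theorem}

We begin with the Tauberian lemma which removes the smoothing.

\begin{lem}\label{tauber}
Let $\cM$ be an odd continuous function on $\R$ of polynomial growth, and let $q\in\{2,3\}$. Suppose that the distribution $\cM^{(q)}$ is a measure which is non-negative on $(0,\infty)$. Let $P$ be a polynomial of degree $d$ and $b\ge d-q$. If
\[
(\cM*\rho)(R)=P(R)+O(R^b),\qquad R\to\infty,
\]
then $\cM(R)=P(R)+O(R^b)$. If $b>d-q$, the same holds with $o$ in place of $O$.
\end{lem}

\begin{proof}
Put $\mu=\cM^{(q)}$. By positivity and parity, $|\mu|$ has polynomial growth. Choose a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[-1,1]$ and $\hat\rho=1$ on the support of $\hat\psi$. Then
\[
\mu*\psi=(\cM*\rho)*\psi^{(q)}=P^{(q)}*\psi+(\cM*\rho-P)*\psi^{(q)},
\]
and this is $O(R^b)$ at the point $R$. The part of $\mu$ on $(-\infty,0]$ contributes a rapidly decreasing function of $R$. Hence $\mu([R-1,R+1])=O(R^b)$.

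Let $\delta_0$ be the Dirac measure, and let $\beta$ be the $q$-fold primitive of $\delta_0-\rho$ which vanishes at $-\infty$. All moments of $\delta_0-\rho$ are zero, so $\beta$ is bounded and rapidly decreasing. Therefore $\cM-\cM*\rho=\mu*\beta$ is $O(R^b)$ at $R$. The proof for $o$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
With the notation of Lemma \ref{twist}, put
\[
\cM(u)=v_\Lambda\sgn(u)\sum_{\mu_j\le u^2}(u^2-\mu_j)^{k/2},\qquad\mathcal E=\cN-\cM .
\]
By that lemma, $\cN(R)=\sum_{\mu_j\le R^2}n_{\eta_j}(R^2-\mu_j)$, and hence $|\mathcal E(R)|\ll R^{d-k}e(R^2)$. In the three cases of the theorem, Theorem \ref{lattice} gives respectively
\begin{equation}\label{cases}
\mathcal E(R)=O\big(R^{d-2k/(k+1)}\big),\qquad O(R^{d-2}),\qquad o(R^{d-2}).
\end{equation}
The same bounds hold for $\mathcal E*\rho$. Let $P(u)=a_0u^d+a_1u^{d-2}$. By Proposition \ref{smooth}, they also hold for $\cM*\rho-P$.

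For $u>0$, each summand of $\cM$ is a multiple of $(u-\sqrt{\mu_j})_+^{k/2}(u+\sqrt{\mu_j})^{k/2}$. By Leibniz' rule, its $q$-th derivative is a non-negative measure if $k/2\ge q-1$. So we can apply Lemma \ref{tauber}, with $q=2$ in the first two cases and $q=3$ in the third. It shows that $\cM-P$ satisfies the bounds \eqref{cases}. Hence so does $\cN-P$. With $\lambda=R^2$, this gives \eqref{law1}, \eqref{law2} and \eqref{law3}.

Finally, suppose that $\cN(R)=a_0R^d+o(R^{d-2})$. Then $\cN*\rho$ has the same asymptotic behavior. This contradicts Proposition \ref{smooth}, because $a_1\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\GL(n)$ has property (L) by \cite[Theorem 3.11]{FL1}, and $[F:\Q]\ge k+1\ge3$. The Euclidean factor is
\[
V=\Big\{(x_w)_{w\mid\infty}:\sum_w[F_w:\R]\,x_w=0\Big\},
\]
with the quadratic form $n\sum_w[F_w:\R]\,x_w^2$. It has dimension $k$. The group $\Gamma$ contains a subgroup of finite index of the scalar matrices $\mathcal O_F^\times$, and $p(u)=(\log|u_w|)_w$ for such a scalar $u$. Thus, up to scaling, $L$ is commensurable with the unit lattice of $F$. The theorem now follows from Theorem \ref{general} and Proposition \ref{irrational}.
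\end{proof}

\begin{thebibliography}{MMM}

\bibitem[Ba]{Ba} A. Baker, {\it Transcendental number theory}, Cambridge University Press, 1975.

\bibitem[BGP]{BGP} C. B\"ar, N. Ginoux, F. Pf\"affle, {\it Wave equations on Lorentzian manifolds and quantization}, European Mathematical Society, 2007.

\bibitem[BM]{BM} D. Barbasch, H. Moscovici, {\it $L^2$-index and the Selberg trace formula}, J. Funct. Anal. {\bf 53} (1983), 151--201.

\bibitem[BG]{BG} V. Bentkus, F. G\"otze, {\it Lattice point problems and distribution of values of quadratic forms}, Ann. of Math. {\bf 150} (1999), 977--1027.

\bibitem[Be]{Be} P. B\'erard, {\it On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. {\bf 155} (1977), 249--276.

\bibitem[Bo]{Bo} A. Borel, {\it Introduction aux groupes arithm\'etiques}, Hermann, 1969.

\bibitem[CH]{CH} J. Cruz, E. Holmes, F. Jalalvand, E. Nunez Lon-Wo, R. Scheidler, H.T.N. Tran, {\it On the geometry and shapes of rank 2 log unit lattices}, arXiv:2608.24736.

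\bibitem[DM]{DM} J. Dixmier, P. Malliavin, {\it Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. {\bf 102} (1978), 307--330.

\bibitem[Do]{Do} H. Donnelly, {\it On the cuspidal spectrum for finite volume symmetric spaces}, J. Differential Geom. {\bf 17} (1982), 239--253.

\bibitem[Fe]{Fe} W. Feller, {\it An introduction to probability theory and its applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem[FL1]{FL1} T. Finis, E. Lapid, {\it On the analytic properties of intertwining operators I: global normalizing factors}, Bull. Iranian Math. Soc. {\bf 43} (2017), 235--277.

\bibitem[FL2]{FL2} T. Finis, E. Lapid, {\it On the remainder term of the Weyl law for congruence subgroups of Chevalley groups}, Duke Math. J. {\bf 170} (2021), 653--695.

\bibitem[FL3]{FL3} T. Finis, E. Lapid, {\it On the continuity of the geometric side of the trace formula}, Acta Math. Vietnam. {\bf 41} (2016), 425--455.

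\bibitem[Go]{Go} F. G\"otze, {\it Lattice point problems and values of quadratic forms}, Invent. Math. {\bf 157} (2004), 195--226.

\bibitem[HC]{HC} Harish-Chandra, {\it Automorphic forms on semisimple Lie groups}, Lecture Notes in Math. {\bf 62}, Springer, 1968.

\bibitem[Hl]{Hl} E. Hlawka, {\it \"Uber Integrale auf konvexen K\"orpern I}, Monatsh. Math. {\bf 54} (1950), 1--36.

\bibitem[Ho1]{Ho1} L. H\"ormander, {\it The spectral function of an elliptic operator}, Acta Math. {\bf 121} (1968), 193--218.

\bibitem[Ho2]{Ho2} L. H\"ormander, {\it The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem[IW]{IW} A. Iosevich, E. Wyman, {\it Weyl law improvement for products of spheres}, arXiv:1909.11844.

\bibitem[La]{La} E. Landau, {\it Zur analytischen Zahlentheorie der definiten quadratischen Formen}, Sitzungsber. Preuss. Akad. Wiss. (1915), 458--476.

\bibitem[LM]{LM} E. Lapid, W. M\"uller, {\it Spectral asymptotics for arithmetic quotients of $\SL(n,\R)/\mathrm{SO}(n)$}, Duke Math. J. {\bf 149} (2009), 117--155.

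\bibitem[LV]{LV} E. Lindenstrauss, A. Venkatesh, {\it Existence and Weyl's law for spherical cusp forms}, Geom. Funct. Anal. {\bf 17} (2007), 220--251.

\bibitem[Mi]{Mi} S.D. Miller, {\it On the existence and temperedness of cusp forms for $\SL_3(\Z)$}, J. Reine Angew. Math. {\bf 533} (2001), 127--169.

\bibitem[Mu1]{Mu1} W. M\"uller, {\it Weyl's law for the cuspidal spectrum of $\SL_n$}, Ann. of Math. {\bf 165} (2007), 275--333.

\bibitem[Mu2]{Mu2} W. M\"uller, {\it The Weyl law for congruence subgroups and arbitrary $K_\infty$-types}, arXiv preprint, February 2023.

\bibitem[Rb]{Rb} D.W. Robinson, {\it Elliptic operators and Lie groups}, Oxford University Press, 1991.

\bibitem[Ro1]{Ro1} D. Roy, {\it Matrices whose coefficients are linear forms in logarithms}, J. Number Theory {\bf 41} (1992), 22--47.

\bibitem[Ro2]{Ro2} D. Roy, {\it Points whose coordinates are logarithms of algebraic numbers on algebraic varieties}, Acta Math. {\bf 175} (1995), 49--73.

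\bibitem[Sa]{Sa} P. Sarnak, {\it On cusp forms}, Contemp. Math. {\bf 53} (1986), 393--407.

\bibitem[Se]{Se} A. Selberg, {\it Harmonic analysis}, Collected papers, Vol. I, Springer, 1989, 626--674.

\bibitem[Wa]{Wa} M. Waldschmidt, {\it Transcendance et exponentielles en plusieurs variables}, Invent. Math. {\bf 63} (1981), 97--127.

\end{thebibliography}
\end{document}
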